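\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{osse}[teor]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\ee}{_{\varepsilon}}
\newcommand{\uet}{u_{\varepsilon,t}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iTT}{\int_0^T}
\newcommand{\bbb}{\boldsymbol{b}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\LDH}{L^2(0,T;H)}
\newcommand{\LIH}{L^\infty(0,T;H)}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\loc}{loc}
\numberwithin{equation}{section}

\begin{document}

\title{\Large A short proof of existence and uniform bounds\\
for a class of doubly nonlinear equations}
\author{Claude}
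\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Schimperna, Segatti,
and Stefanelli for the inclusion
$$\alpha(u_t)-\dive\bbb(x,\nabla u)+W'(u)\ni f,$$
where $W$ is $\lambda$-convex and the maximal monotone graph $\alpha$
obeys no upper growth condition. The proof consists of one Lipschitz
differential equation in $L^2(\Omega)$, one a priori estimate, and one
passage to the limit. It does not need the sublevels of the energy to be
compact, and it gives bounds uniform in time whenever $f_t$ is
integrable.
\end{abstract}

\noindent
{\bf AMS (MOS) subject classification:} 35K55, 47H05, 47J35.

\section{Introduction}

This note deals with strong solutions of
\begin{equation}\label{e}
 \alpha(u_t)+Bu+\beta(u)-\lambda u\ni f,
 \qquad Bu=-\dive\bbb(x,\nabla u),
\end{equation}
in a bounded domain $\Omega\subset\RR^d$. Here $\alpha$ and $\beta$ are
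maximal monotone graphs, $\bbb(x,\cdot)$ is the gradient of a convex
function, and $\beta-\lambda\Id$ is the derivative of a possibly
nonconvex potential $W$. The graph $\alpha$ may contain vertical half
lines, so that constraints such as $u_t\ge0$ are allowed.

For convex energies, abstract equations of this type were solved by
Barbu \cite{Ba} and Arai \cite{Ar} under a monotonicity condition linking
the two operators, and by Colli \& Visintin \cite{CV} under a linear
growth condition on the operator acting on $u_t$; see the account in
\cite[Sec.~1]{AS}. The later theories \cite{AS,MRS,PRS} require the
dissipation potential to be finite at least near the origin, which
excludes the constraint $u_t\ge0$. For \eqref{e}, Schimperna, Segatti, \&
Stefanelli \cite[Thm.~2.5]{SSS} constructed a solution for which every
term of the equation is bounded in $L^2(\Omega)$, uniformly for all times
in two cases. Their study of uniqueness and long-time behavior, which we
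do not revisit, rests on that theorem.

Our purpose is to prove it more simply. The proof in \cite{SSS} combines
a regularization with a time discretization, and takes two successive
limits. It needs a discrete Gronwall lemma, separate estimates for the
two classes of forcing terms, compactness of the energy sublevels in
$L^2(\Omega)$, and Mosco convergence. None of these appears below. We
replace each of $\alpha$, $\beta$, and $B$ by its Yosida approximation
$A\ee$, and we rely on the elementary inequality
\begin{equation}\label{introkey}
 \io(A\ee v-A\ee z)\,g(v-z)\ge0
 \qquad(g\text{ Lipschitz and nondecreasing, }g(0)=0).
\end{equation}
With $g$ a rescaled regularization of $\alpha$, it yields the a priori
estimate. With $g=\beta\ee$, it bounds $Bu$ and $\beta(u)$ separately.
With $g=\arctan$, it identifies their limits from convergence almost
everywhere alone.

The ingredients have a history. Differentiating a regularized equation in
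time, under a monotonicity condition linking the operators, is the method
of Barbu and Arai. The closest argument we know is that of Akagi \&
Efendiev \cite[App.~A]{AE}, who apply this method to the particular
equation $u_t=(\Delta u-u^3+\lambda u)^+$, regularizing the convex part of
the energy as a whole. Inequality \eqref{introkey} expresses complete
accretivity in the sense of B\'enilan \& Crandall \cite{BC}. Its use with
$g=\beta\ee$ is classical \cite[Ch.~IV]{Br}, and \cite{SSS} also makes the
first two choices of $g$, for the unregularized $B$. Adding a multiple of
the energy to absorb the $\lambda$-term comes from \cite{SSS} as well; for
constant $f$, a Lyapunov functional of the same kind as \eqref{L} appears
in \cite{SS}. Finally, Lemma~\ref{lemmalim} is Minty's argument \cite{Mi}
with a bounded test function, a device familiar from truncation methods
such as \cite{BM}.

What we add is an arrangement that reaches the full theorem without
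preliminary work on the energy. Since $B$ and $\beta$ are regularized
separately, we need not prove that $B+\beta$ is maximal. Since we test
with $\arctan$ and apply Fatou's lemma to $W$ as a whole, we need no
strong convergence in $L^2(\Omega)$. Since $f$ is built into the Lyapunov
functional, one estimate covers all forcing terms and all times. As a
result, several hypotheses of \cite{SSS} can be dropped
(Remark~\ref{gain}).

Plan of the paper. Section~\ref{mainres} contains the assumptions, two
lemmas, and the theorem. Section~\ref{secexist} contains its proof.

\section{Statement of the problem and main result}
\label{mainres}

\subsection{Assumptions and preliminary material}

Let $\Omega\subset\RR^d$, $d\ge1$, be a bounded Lipschitz domain, and let
$Q_T:=\Omega\times(0,T)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the
scalar product and the norm of $H:=L^2(\Omega)$. Real functions and graphs
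act on $H$ pointwise.

\begin{description}
\item[Assumption (H1).] {\sl We have $\beta=\partial\hb$, where
$\hb:\RR\to[0,+\infty]$ is convex and lower semicontinuous with
$\hb(0)=0$. For some $\lambda\ge0$, $\eta>0$, and $c_W\in\RR$,
\begin{equation}\label{W}
 W(r):=\hb(r)-\frac\lambda2r^2+c_W\ge\frac\eta2r^2
 \qquad\forall\,r\in\RR.
\end{equation}}
\item[Assumption (H2).] {\sl The graph $\alpha\subset\RR\times\RR$ is
maximal monotone, $0\in\alpha(0)$, and, for some $c_\alpha>0$,
\begin{equation}\label{alfa}
 |r|\le c_\alpha(1+|s|)\qquad\text{whenever }s\in\alpha(r).
\end{equation}}
\item[Assumption (H3).] {\sl The function
$\phi:\Omega\times\RR^d\to[0,+\infty)$ is measurable in $x\in\Omega$,
convex and $C^1$ in $\bq\in\RR^d$, and $\phi(x,0)=0$. With
$\bbb:=\nabla_{\bq}\phi$, there are $p>1$ and
$\kappa_1,\kappa_2,\kappa_3>0$ such that, for a.e.~$x$ and all $\bq$,
\begin{equation}\label{phi}
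 \phi(x,\bq)\ge\kappa_1|\bq|^p-\kappa_2,\qquad
 |\bbb(x,\bq)|\le\kappa_3(1+|\bq|^{p-1}).
\end{equation}}
\end{description}

Let $V:=H\cap W^{1,p}_0(\Omega)$ in the Dirichlet case and
$V:=H\cap W^{1,p}(\Omega)$ in the Neumann case. For $v\in V$ and $w\in H$,
we say that $v\in\dom B$ and $Bv=w$ if
\begin{equation}\label{B}
 (w,z)=\io\bbb(x,\nabla v)\cdot\nabla z\qquad\forall\,z\in V.
\end{equation}
Put $\Phi(v):=\io\phi(x,\nabla v)$ on $V$ and $\Phi:=+\infty$ on
$H\setminus V$. The energy is
$$E(v):=\Phi(v)+\io W(v).$$
The convex functional $\Phi$ is lower semicontinuous on $H$. Indeed, by
\eqref{phi} and the Poincar\'e--Wirtinger inequality, a sequence that
converges in $H$ with $\Phi$ bounded also converges weakly in
$W^{1,p}(\Omega)$, and on that space the integral is convex and
continuous. Moreover, $B=\partial\Phi$. Indeed, for $v\in V$, the
inclusion $w\in\partial\Phi(v)$ says that each of the convex
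differentiable functions $s\mapsto\Phi(v+sz)-s(w,z)$, $z\in V$, is minimal
at $s=0$, and this is \eqref{B}. In particular, $B0=0$.

\begin{description}
\item[Assumption (H4).] {\sl We have
$f\in W^{1,1}_{\loc}([0,+\infty);H)$ and $u_0\in\dom B$, and there is
$\zeta_0\in H$ with $\zeta_0\in\beta(u_0)$.}
\end{description}

We use the following textbook facts, valid in any Hilbert space.
\begin{itemize}
\item[(F1)] \cite[Props.~2.2 and 2.6]{Br} Let $A$ be maximal monotone and
$\epsi>0$. The resolvent $J^A\ee:=(\Id+\epsi A)^{-1}$ is everywhere
defined and nonexpansive. The Yosida approximation
$A\ee:=(\Id-J^A\ee)/\epsi$ is monotone and Lipschitz, and
$A\ee v\in A(J^A\ee v)$. If $y\in Az$, then $\|A\ee z\|\le\|y\|$ and
$A\ee(z+\epsi y)=y$.
\item[(F2)] \cite[Ex.~2.3.4 and Prop.~2.11]{Br} If $\Psi$ is proper,
convex, and lower semicontinuous, then $A=\partial\Psi$ is maximal
monotone. The minimum
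$\Psi\ee(v):=\min_z\{\Psi(z)+\|v-z\|^2/(2\epsi)\}$ is attained at
$J^A\ee v$. The function $\Psi\ee$ is convex and $C^1$ with gradient
$A\ee$, and $\Psi\ee\nearrow\Psi$ as $\epsi\searrow0$.
\item[(F3)] \cite[Lemme~3.3]{Br} For such a $\Psi$, if $v\in H^1(0,T;H)$,
$w\in\LDH$, and $w\in\partial\Psi(v)$ a.e., then $\Psi(v)$ is absolutely
continuous on $[0,T]$, with derivative $(w,v_t)$.
\end{itemize}
The graphs $\alpha$ and $\beta$ are maximal monotone also as operators in
$H$, where $\beta$ is the subdifferential of $v\mapsto\io\hb(v)$
\cite[Prop.~2.16]{Br}. In the next two lemmas, $A$ is any one of $\alpha$,
$\beta$, and $B$.

\begin{lemm}\label{lemmakey}
If $g:\RR\to\RR$ is Lipschitz and nondecreasing with $g(0)=0$, then
$$\big(A\ee v-A\ee z,\,g(v-z)\big)\ge0\qquad\forall\,v,z\in H.$$
\end{lemm}

\begin{proof}
Let $\bar v:=J^A\ee v$, $\bar z:=J^A\ee z$, $y:=\bar v-\bar z$, and
$k:=A\ee v-A\ee z$. Since $v-z=y+\epsi k$ and $g$ is nondecreasing,
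$k\,g(v-z)\ge k\,g(y)$ a.e. If $A$ is $\alpha$ or $\beta$, then $ky\ge0$,
and so $k\,g(y)\ge0$, a.e. If $A=B$, then $g(y)\in V$ and
$\nabla g(y)=g'(y)\nabla y$ by the Sobolev chain rule
\cite[Thm.~2.1.11]{Zi}, with $g':=0$ where $g$ is not differentiable.
Hence
\[
 (k,g(y))=\io g'(y)\big(\bbb(x,\nabla\bar v)-\bbb(x,\nabla\bar z)\big)
 \cdot(\nabla\bar v-\nabla\bar z)\ge0.\qedhere
\]
\end{proof}

\begin{lemm}\label{lemmalim}
Along a sequence $\epsi\searrow0$, let $v\ee\to v$ and $A\ee v\ee\to w$
weakly in $\LDH$. Then $w\in Av$ a.e.~in $(0,T)$, provided that either
$$\text{\rm(a) }\ v\ee\to v\ \text{ a.e.~in }Q_T,\qquad\text{or}\qquad
 \text{\rm(b) }\ \limsup_{\epsi\searrow0}\iTT(A\ee v\ee,v\ee)\le\iTT(w,v).$$
\end{lemm}

\begin{proof}
Let $z:=J^A_1(v+w)$ and $y:=v+w-z$. Then $z,y\in\LDH$ and $y\in Az$, so
that $A\ee(z+\epsi y)=y$. By Lemma~\ref{lemmakey},
$$\iTT\big(A\ee v\ee-y,\,g(v\ee-z-\epsi y)\big)\ge0.$$
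In case (a) choose $g=\arctan$; the second factor then converges strongly
in $\LDH$ by dominated convergence. In case (b) choose $g=\Id$ and take
the upper limit. In both cases,
$$0\le\iTT\big(w-y,g(v-z)\big)=-\iTT\big(v-z,g(v-z)\big).$$
As $rg(r)>0$ for $r\ne0$, we get $v=z$, and therefore $w=y\in Av$.
\end{proof}

\subsection{Main Theorem}

We look for a function $u$ and selections $\xi,\zeta$ such that
\begin{gather}
 \xi+Bu+\zeta-\lambda u=f,\quad \xi\in\alpha(u_t),\quad\zeta\in\beta(u)
 \qquad\text{in }H,\text{ for a.e.~}t>0,\label{eqn}\\
 u(0)=u_0.\label{iniz}
\end{gather}
The size of the forcing term is measured by
$$F_T:=\|f(0)\|+\iTT\|f_t\|.$$

\begin{teor}\label{teoexist}{\bf [Existence]}
Under {\rm({\bf H1})--({\bf H4})}, problem \eqref{eqn}--\eqref{iniz} has a
solution $(u,\xi,\zeta)$ such that, for every $T>0$,
\begin{multline}\label{bound}
 \|u\|_{W^{1,\infty}(0,T;H)}+\|\xi\|_{\LIH}+\|Bu\|_{\LIH}\\
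 +\|\zeta\|_{\LIH}+\|E(u)\|_{L^\infty(0,T)}^{1/2}\le c\,(1+F_T),
\end{multline}
where $c$ depends neither on $T$ nor on $f$. In particular, the bound is
uniform in $T$ if $f_t\in L^1(0,+\infty;H)$.
\end{teor}

\begin{osse}\label{compare}
This statement contains \cite[Thm.~2.5]{SSS}. Only two of our assumptions
are phrased differently there.

First, \cite{SSS} assumes $W'(r)r\ge\eta r^2$ for large $|r|$. Then
$W(r)-\eta r^2/2$ is nondecreasing in $|r|$ on both tails, hence bounded
below. So \eqref{W} holds after enlarging $c_W$, a normalization that is
also made in \cite{SSS}.

Second, \cite{SSS} takes $\alpha=\partial\widehat\alpha$ with
$\widehat\alpha\ge\widehat\alpha(0)=0$, so that $0\in\alpha(0)$, and
assumes $\alpha'\ge2\sigma>0$ a.e.~in the domain of $\alpha$ outside an
interval $[S_-,S_+]\ni0$. The increment of a monotone function dominates
the integral of its derivative. Hence
$|s|\ge2\sigma(|r|-\max\{S_+,-S_-\})$ for $s\in\alpha(r)$, which gives
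\eqref{alfa}.

Finally, the bound in \cite{SSS} is independent of $T$ in two cases: when
$f$ is constant in time, and when $S_-=S_+=0$, $f\in L^2(0,+\infty;H)$,
and $f_t\in L^1(0,+\infty;H)$. In both, $\sup_TF_T<+\infty$.
\end{osse}

\begin{osse}\label{gain}
The conditions $S_-=S_+=0$ and $f\in L^2(0,+\infty;H)$ are thus
unnecessary for the uniform bound. We have also dropped the hypothesis of
\cite{SSS} that either $p>6/5$ (with $d\le3$) or $W$ grows at least like a
power $q>2$. Without it, the sublevels of $E$ need not be compact in $H$,
as the example $d=3$, $\phi=|\bq|^{6/5}$, $W(r)=r^2$ shows.
\end{osse}

\section{Proof of existence}
\label{secexist}

In this section, $c$ denotes constants independent of $\epsi$, $T$, and
$f$.

\subsection{Regularization}

Let $\mu:=\lambda+\eta$ and
$0<\epsi\le\epsi_0:=\min\{1,\eta/(2\mu^2)\}$. In the notation of
(F1)--(F2), set
\begin{gather*}
 a\ee(r):=\alpha\ee(r)+\epsi r,\qquad
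 W\ee(r):=\hb\ee(r)-\frac\lambda2r^2+c_W,\\
 E\ee(v):=\Phi\ee(v)+\io W\ee(v).
\end{gather*}
Then $E\ee\in C^1(H)$ has gradient $B\ee+\beta\ee-\lambda\Id$, and
$E\ee\nearrow E$ as $\epsi\searrow0$.

Both coercivity assumptions survive the regularization. We have
$r=J^\alpha\ee r+\epsi\alpha\ee(r)$ with
$\alpha\ee(r)\in\alpha(J^\alpha\ee r)$ and $|\alpha\ee(r)|\le|a\ee(r)|$,
so \eqref{alfa} gives
\begin{equation}\label{coera}
 |r|\le(c_\alpha+1)(1+|a\ee(r)|).
\end{equation}
Inserting \eqref{W} in the minimum that defines $\hb\ee$ gives
\begin{equation}\label{coerW}
 W\ee(r)\ge\Big(\frac\mu{1+\epsi\mu}-\lambda\Big)\frac{r^2}2
 \ge(\eta-\epsi\mu^2)\frac{r^2}2\ge\frac\eta4r^2.
\end{equation}

The approximate problem is
\begin{equation}\label{eqe}
 \xi\ee:=a\ee(\uet)=f-B\ee u\ee-\beta\ee(u\ee)+\lambda u\ee,
 \qquad u\ee(0)=u_0.
\end{equation}
The maps $a\ee^{-1}$, $B\ee$, and $\beta\ee$ are globally Lipschitz on
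$H$, and $f$ is continuous. By the Cauchy--Lipschitz theorem, \eqref{eqe}
has a solution $u\ee\in C^1([0,+\infty);H)$. The functions $B\ee u\ee$ and
$\beta\ee(u\ee)$ are then locally Lipschitz in time, so that
$\xi\ee\in W^{1,1}_{\loc}([0,+\infty);H)$. By (F1), ({\bf H4}), and
$\hb(u_0)\le\zeta_0u_0$,
\begin{equation}\label{init}
 \|\xi\ee(0)\|\le\|f(0)\|+\|Bu_0\|+\|\zeta_0\|+\lambda\|u_0\|,
 \quad\ E\ee(u_0)\le E(u_0)<+\infty.
\end{equation}

\subsection{A priori estimate}

Let $A$ be $B$ or $\beta$, and let $h>0$. Lemma~\ref{lemmakey} with
$g(r)=a\ee(r/h)$ gives
$$\bigg(\frac{A\ee u\ee(t+h)-A\ee u\ee(t)}h,\
 a\ee\Big(\frac{u\ee(t+h)-u\ee(t)}h\Big)\bigg)\ge0.$$
Letting $h\searrow0$, we find $((A\ee u\ee)_t,\xi\ee)\ge0$ for a.e.~$t$.
Thus, if we differentiate \eqref{eqe} and test by $\xi\ee$, we obtain
\begin{equation}\label{resid}
 \frac12\ddt\|\xi\ee\|^2\le(f_t,\xi\ee)+\lambda(\xi\ee,\uet).
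\end{equation}
Testing \eqref{eqe} itself by $\uet$ gives
\begin{equation}\label{energy}
 \ddt E\ee(u\ee)=(f,\uet)-(\xi\ee,\uet).
\end{equation}
Since $(\xi\ee,\uet)\ge0$, the function
\begin{equation}\label{L}
 L:=\frac12\|\xi\ee\|^2+(\lambda+1)\big(E\ee(u\ee)-(f,u\ee)\big)
\end{equation}
therefore satisfies
\begin{equation}\label{dL}
 \ddt L\le\big(f_t,\,\xi\ee-(\lambda+1)u\ee\big).
\end{equation}

Fix $T>0$. Let $M$ be the maximum on $[0,T]$ of the continuous function
$(\|\xi\ee\|^2+E\ee(u\ee))^{1/2}$, attained at $t_*$. On $[0,T]$ we have
$\|f\|\le F_T$ and, by \eqref{coerW} and $\Phi\ee\ge0$, also
$\|\xi\ee\|+\|u\ee\|\le cM$. Hence \eqref{dL} and \eqref{init} yield
$$\frac12M^2-cF_TM\le L(t_*)\le L(0)+cF_TM\le c(1+F_T)^2+cF_TM,$$
so that $M\le c(1+F_T)$.

Now \eqref{coera} bounds $\uet$. Lemma~\ref{lemmakey} with $A=B$, $z=0$,
and $g=\beta\ee$ gives $(B\ee u\ee,\beta\ee(u\ee))\ge0$, whence
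$$\|B\ee u\ee\|^2+\|\beta\ee(u\ee)\|^2\le\|f+\lambda u\ee-\xi\ee\|^2.$$
Altogether, on $[0,T]$,
\begin{equation}\label{bounde}
 \|u\ee\|+\|\uet\|+\|\xi\ee\|+\|B\ee u\ee\|+\|\beta\ee(u\ee)\|
 +E\ee(u\ee)^{1/2}\le c(1+F_T).
\end{equation}

\subsection{Passage to the limit}

Let $v\ee:=J^B\ee u\ee$. The map $J^B\ee$ is nonexpansive and fixes $0$,
so $v\ee$ is bounded in $W^{1,\infty}(0,T;H)$. Also
$\Phi(v\ee)\le\Phi\ee(u\ee)\le E\ee(u\ee)$, so \eqref{phi} bounds
$\nabla v\ee$ in $L^p(Q_T)$. Thus $v\ee$ is bounded in $W^{1,1}(Q_T)$, and
precompact in $L^1(Q_T)$ by Rellich's theorem. Moreover,
$u\ee-v\ee=\epsi B\ee u\ee\to0$ in $\LIH$. By \eqref{bounde} and a diagonal
argument, there is a sequence $\epsi\searrow0$ along which
$u\ee\to u$ a.e.~in $\Omega\times(0,+\infty)$ and, for every $T$,
$$\big(u\ee,\ \uet,\ \xi\ee,\ B\ee u\ee,\ \beta\ee(u\ee)\big)
 \to(u,u_t,\xi,w,\zeta)\quad\text{weakly-$*$ in }\LIH^5.$$
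From $u\ee(t)=u_0+\int_0^t\uet$ we see that $u\ee(t)\to u(t)$ weakly in
$H$ for every $t$, and that \eqref{iniz} holds. Equation \eqref{eqe}
becomes $\xi+w+\zeta-\lambda u=f$. Lemma~\ref{lemmalim}(a) gives $w=Bu$
and $\zeta\in\beta(u)$.

For a.e.~$t>0$ we have $u\ee(t)\to u(t)$ a.e.~in $\Omega$. At such a time,
for each fixed $\delta\in(0,\epsi_0]$,
$$\liminf_{\epsi\searrow0}E\ee(u\ee(t))
 \ge\liminf_{\epsi\searrow0}E_\delta(u\ee(t))\ge E_\delta(u(t)).$$
The last step uses the weak lower semicontinuity of the convex function
$\Phi_\delta$, and Fatou's lemma for the continuous function
$W_\delta\ge0$. Letting $\delta\searrow0$, we get
\begin{equation}\label{lsc}
 E(u(t))\le\liminf_{\epsi\searrow0}E\ee(u\ee(t))
 \qquad\text{for a.e.~}t>0.
\end{equation}
Together with the weak-$*$ lower semicontinuity of norms, this turns
\eqref{bounde} into \eqref{bound}.

It remains to show that $\xi\in\alpha(u_t)$. Let $T$ be a time at which
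\eqref{lsc} holds. We have $\alpha\ee(\uet)=\xi\ee-\epsi\uet\to\xi$ weakly
in $\LDH$. By \eqref{energy}, \eqref{init}, and \eqref{lsc},
\begin{align*}
 \limsup_{\epsi\searrow0}\iTT\big(\alpha\ee(\uet),\uet\big)
 &\le\iTT(f,u_t)+E(u_0)-E(u(T))\\
 &=\iTT(f-Bu-\zeta+\lambda u,\,u_t)=\iTT(\xi,u_t).
\end{align*}
The first equality is (F3), applied separately to $\Phi$, to $\io\hb$, and
to $\|\cdot\|^2/2$. Lemma~\ref{lemmalim}(b) now gives $\xi\in\alpha(u_t)$
a.e.~in $(0,T)$. Since $T$ can be taken arbitrarily large,
Theorem~\ref{teoexist} is proved. \qed

\end{document}
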